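# A short proof of Zelenko's theorems on weakly coupled eigenvalues in spectral gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zelenko determined the number and the asymptotics of the eigenvalues that a weak decaying potential creates in a spectral gap of a periodic Schrödinger operator, together with the asymptotics of the eigenfunctions. We give one short proof for all dimensions, both edges of the gap, and both Morse and Morse–Bott edges. Its main step is a bound on a symmetric second difference. The resulting error is uniform in the eigenvalue index, which turns his weak Lieb–Thirring-type formula into an asymptotic formula for the full sum.

## 1. Results

### Setting

Put $\mathbb T=\mathbb R^d/\mathbb Z^d$ and $\mathbb T^*=\mathbb R^d/2\pi\mathbb Z^d$. We write $H^{k,q}$ for Sobolev spaces, and $H^k=H^{k,2}$. Let $V\in L^q(\mathbb T)$ be real, where $q=2$ if $d=1$ and $d<q<\infty$ if $d\ge2$.

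We use the following facts of Floquet theory [RS, §XIII.16]. The operator $H_0=-\Delta+V$ is self-adjoint on $H^2(\mathbb R^d)$. The map
$$f\mapsto f_p(x)=\sum_{n\in\mathbb Z^d}e^{-ip\cdot(x+n)}f(x+n)$$
is unitary from $L^2(\mathbb R^d)$ onto $L^2\big([-\pi,\pi)^d,(2\pi)^{-d}dp;L^2(\mathbb T)\big)$. It decomposes $H_0$ into the fibres $H(p)=(-i\nabla+p)^2+V$, with domain $H^2(\mathbb T)$. These have discrete spectrum, and their ordered eigenvalues, the band functions, are continuous on $\mathbb T^*$.

Let $(\lambda_-,\lambda_+)$ be a gap of $\sigma(H_0)$, possibly with $\lambda_-=-\infty$. Fix a finite edge $\lambda_*$. Set $\kappa=1$ if $\lambda_*=\lambda_+$ and $\kappa=-1$ if $\lambda_*=\lambda_-$, and define
$$A=\kappa(H_0-\lambda_*),\qquad A(p)=\kappa(H(p)-\lambda_*),\qquad g=-\kappa\gamma .$$
Then $\kappa(H_0+\gamma W-\lambda_*)=A-gW$, and the gap becomes $(-a,0)$ with $a=\lambda_+-\lambda_-$. This lets us treat both edges at once.

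Let $E(p)$ be the least nonnegative eigenvalue of $A(p)$, and let $F=\{p\in\mathbb T^*:E(p)=0\}$. The hypothesis on the edge is:

**(E)** For each $p\in F$, zero is a simple eigenvalue of $A(p)$. The set $F$ is a smooth submanifold of codimension $r\ge1$. For each $p\in F$, the restriction $E''_\perp(p)$ of the Hessian of $E$ to the normal space is positive definite.

A non-degenerate edge is the case $r=d$, in which $F$ is finite. Put
$$m(p)=1/\det E''_\perp(p),\qquad d\omega=\sqrt m\,dF,$$
where $dF$ is surface measure, or counting measure if $r=d$. The hypothesis on the perturbation is:

**(W)** $W\ge0$ is bounded, tends to $0$ at infinity, and
$$\iint W(x)\,w(x-y)^2\,W(y)\,dx\,dy<\infty,\qquad 
w(x)=\begin{cases}1+|x|,&r=1,\\ 1+\ln(1+|x|),&r=2,\\ 1,&r\ge3.\end{cases}$$

In particular $W\in L^1$. For $p$ near $F$, let $u_p$ be an eigenfunction of $A(p)$ for $E(p)$, normalized in $L^2(\mathbb T)$. Put
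$$b_p(x)=e^{ip\cdot x}u_p(x),\qquad Q_p(x,y)=b_p(x)\overline{b_p(y)},\qquad v_p=\sqrt W\,b_p .$$
The kernel $Q_p$ depends only on $p\in\mathbb T^*$, and not on the phase of $u_p$. Let $G$ be the operator on $L^2(\mathbb R^d)$ with kernel
$$\sqrt{W(x)W(y)}\int_FQ_p(x,y)\,d\omega(p).$$
Finally, for $0<\varepsilon<1$, set
$$\Psi(\varepsilon)=(2\pi)^{d-1}\begin{cases}\sqrt{2\varepsilon},&r=1,\\ 1/\ln(1/\varepsilon),&r=2,\end{cases}
\qquad\qquad 
N=\begin{cases}\#F\in\mathbb N\cup\{\infty\},&r\le2,\\0,&r\ge3.\end{cases}$$

**Theorem 1.** *Assume (E) and (W), with $W>0$ on a set of positive measure. There is $M>0$ such that the following holds for $0<g<1/M$.*

**(a)** *The spectrum of $A-gW$ in $(-a,0)$ consists of exactly $N$ eigenvalues $-\varepsilon_1(g)\le-\varepsilon_2(g)\le\cdots$, counted with multiplicity. Each is continuous in $g$ and tends to $0$ as $g\downarrow0$. If $d=1$, then $N=1$.*

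*In (b)–(d), let $r\le2$.*

**(b)** *$G$ has exactly $N$ positive eigenvalues $\nu_1\ge\nu_2\ge\cdots$, and for each of them*
$$\frac{g\nu_k}{1+Mg}\le\Psi(\varepsilon_k(g))\le\frac{g\nu_k}{1-Mg}. \tag{1}$$

**(c)** *As $g\downarrow0$,*
$$\sum_{k=1}^N\Psi(\varepsilon_k(g))=g\int_F\|v_p\|^2\,d\omega(p)+O(g^2).$$

**(d)** *Let $\nu>0$ be an eigenvalue of $G$ and put $J=\{k:\nu_k=\nu\}$. Fix $l\in J$ and an orthonormal basis $(f_k)_{k\in J}$ of $\ker(G-\nu)$. For small $g$ there are couplings $g_k=g+O(g^2)$, $k\in J$, with $g_l=g$, such that $-\varepsilon_l(g)$ is an eigenvalue of each $A-g_kW$. The sum of the corresponding eigenspaces has a basis $(\psi_k)_{k\in J}$ with*
$$\|\sqrt W\psi_k-f_k\|=O(g).$$

**Theorem 2.** *Assume (E). Let $W$ be real and bounded and tend to $0$ at infinity, and suppose that $W_+=\max(W,0)$ satisfies (W). Fix $\delta\in(0,a)$. For small $g>0$, the operator $A-gW$ has at most $N$ eigenvalues in $(-\delta,0)$, counted with multiplicity.*

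### Previous work

For $V=0$ and $d\le2$, the weak coupling asymptotics go back to Simon [S], as does the method of splitting the Birman–Schwinger operator into a singular part and a bounded part. Periodic backgrounds were treated in one dimension by Borisov and Gadyl'shin [BG] and by Duchêne, Vukićević and Weinstein [DVW], and in two dimensions by Borisov [B].

Hainzl and Seiringer [HS] treated translation-invariant kinetic energies vanishing on a hypersurface; see also Cuenin and Merz [CM]. For quadratic vanishing, the remainder bound in [HS, Lemma 1] grows logarithmically, so it does not give the error term required here.

The general periodic results are Theorems 4.1–4.4 of Zelenko [Z1]. His is the only proof I know in this generality. The journal version [Z2] treats non-degenerate edges for $d\le3$. Tao and Yang [TY] recently showed that (E) holds with $r=d$ for generic bounded $V$.

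### What is new

Theorems 1 and 2 contain Zelenko's four theorems; Section 6 gives the correspondence. The main contribution is the proof. We keep the Birman–Schwinger framework and the Morse–Bott coordinates of [Z1], and replace its technical steps as follows.

| Step | In [Z1] | Here |
|---|---|---|
| Resolvent expansion | An auxiliary flow, a parity lemma for its Jacobian, the coarea formula, five remainder terms | One second-difference bound for all $r$ |
| Sup-norm regularity of Bloch waves | A long appendix on Green kernels and their iterates | The Fredholm alternative in $L^q$ |
| Rank of $G$ | Floquet transforms of distributions, the Hardt–Simon nodal set theorem, finite-rank approximation | A formula for $\ker G$ and elementary unique continuation |
| Sign-changing $W$ | A non-self-adjoint Birman–Schwinger operator | Comparison with $W_+$ |

Two conclusions also come out stronger.

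1. The constant in (1) is independent of $k$. This gives (c) when $N=\infty$, where [Z1] obtains only the iterated limit $\lim_{n\to\infty}\lim_{g\downarrow0}g^{-1}\sum_{k\le n}\Psi(\varepsilon_k(g))$.
2. Theorem 2 bounds the total number of eigenvalues, where [Z1] bounds the multiplicity of each one.

No result of [Z1] is used. Besides Floquet theory, we need only basic spectral theory [RS], Sobolev embeddings and $L^q$ estimates for the Laplacian [GT, Chs. 7 and 9], and the Morse–Bott lemma [BH]. The classical unique continuation property that we need is proved in the appendix.

## 2. Bloch waves and the operator $G$

Sections 2–4 use the hypotheses of Theorem 1.

**Lemma 3.** *Near each $p_0\in F$, one can choose $u_p$ so that $p\mapsto u_p\in H^{2,q}(\mathbb T)$ is smooth. Consequently, on a neighbourhood of $F$, the function $E$ is smooth and*
$$|\partial_p^\alpha Q_p(x,y)|\le C(1+|x-y|)^{|\alpha|}\qquad(|\alpha|\le2,\ x,y\in\mathbb R^d). \tag{2}$$

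*Proof.* On $\mathbb T$, the map $1-\Delta:H^{2,q}\to L^q$ is an isomorphism, and $H^{2,q}$ embeds compactly in both $C(\mathbb T)$ and $H^{1,q}$. Hence $H(p)-z:H^{2,q}\to L^q$ is a compact perturbation of an isomorphism. For $z\notin\sigma(H(p))$ it is injective, since $H^{2,q}\subset H^2$. By the Fredholm alternative it is then invertible. It is a polynomial in $(p,z)$, so its inverse is smooth in $(p,z)$.

Take a small circle about $0$. For $p$ near $p_0$, it encloses the simple eigenvalue $E(p)$ and no other eigenvalue of $A(p)$. The eigenprojection
$$\Pi(p)=\frac1{2\pi i}\oint(z-A(p))^{-1}dz$$
is therefore a smooth family of maps $L^q\to H^{2,q}$. Choose $f\in L^q$ with $\Pi(p_0)f\ne0$, and put $u_p=\Pi(p)f/\|\Pi(p)f\|_2$.

Then $E(p)=\langle u_p,A(p)u_p\rangle$ is smooth. The bound (2) follows from $Q_p(x,y)=e^{ip\cdot(x-y)}u_p(x)\overline{u_p(y)}$, the embedding in $C(\mathbb T)$, and compactness of $F$. ∎

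**Lemma 4.** *The operator $G$ is nonnegative, has finite trace $\int_F\|v_p\|^2d\omega$, and has rank $\#F$. If $d=1$, then $\#F=1$.*

*Proof.* Since $Q_p$ is bounded and $W\in L^1$, Fubini's theorem gives
$$\langle f,Gf\rangle=\int_F|\langle v_p,f\rangle|^2\,d\omega(p)\ge0 .$$
Summing over an orthonormal basis gives the trace. The integrand is continuous in $p$, so $\ker G=\{v_p:p\in F\}^\perp$. For the rank, it thus suffices to show that the $v_p$ are linearly independent.

Suppose that $\sum_jc_jv_{p_j}=0$ for finitely many distinct $p_j\in F$. Then $u=\sum_jc_jb_{p_j}$ solves $\Delta u=(V-\lambda_*)u$ and vanishes almost everywhere on $\{W>0\}$. By unique continuation (Lemma A), $u=0$. The $b_{p_j}$ are joint eigenfunctions of the lattice translations, with distinct characters $n\mapsto e^{ip_j\cdot n}$. Hence all $c_j$ vanish.

Now let $d=1$ and $p\in F$. Since $E(p)=E'(p)=0$, differentiating the eigenvalue equation shows that $\partial_pb_p=ixb_p+e^{ipx}\partial_pu_p$ solves $u''=(V-\lambda_*)u$. This solution is unbounded, so the bounded solutions form a space of dimension at most one. Therefore $\#F=1$. ∎

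## 3. The resolvent near the edge

Define the Birman–Schwinger operator
$$X(\varepsilon)=\sqrt W(A+\varepsilon)^{-1}\sqrt W\qquad(0<\varepsilon<a),$$
and put $\varepsilon_0=\frac12\min(a,1)$.

**Proposition 5.** *In operator norm, uniformly for $0<\varepsilon\le\varepsilon_0$,*
$$X(\varepsilon)=\frac{G}{\Psi(\varepsilon)}+O(1)\quad\text{if }r\le2,\qquad X(\varepsilon)=O(1)\quad\text{if }r\ge3 .$$

*Proof.* **Coordinates.** Let $B$ be the open unit ball of $\mathbb R^r$. The Morse–Bott lemma [BH] says that, under (E), each point of $F$ lies in a smooth chart $p=\phi(s,t)$, with $(s,t)$ in an open subset of $\mathbb R^{d-r}\times B$, such that
$$E(\phi(s,t))=|t|^2/2. \tag{3}$$
If $r=d$, the variable $s$ and the integrals over it are absent.

At $t=0$, let $S$ be the $r\times r$ matrix of the normal components of the vectors $\partial_{t_j}\phi$, in an orthonormal normal basis. Since $\nabla E=0$ on $F$, the Hessian annihilates tangent vectors. Differentiating (3) twice in $t$ therefore gives $S^{\mathsf T}E''_\perp S=I$. Hence $|\det S|=\sqrt m$, and
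$$|\det D\phi(s,0)|\,ds=|\det S|\,dF=d\omega. \tag{4}$$

Cover $F$ by finitely many such charts $\phi_i$ on which (2) holds. Choose smooth functions $\chi_i\ge0$, compactly supported in these charts, such that $\chi=\sum_i\chi_i$ equals $1$ near $F$.

**Reduction to one band.** The operators
$$(A(p)+\varepsilon)^{-1}-\frac{\chi(p)\Pi(p)}{E(p)+\varepsilon}$$
are bounded uniformly in $p$ and $\varepsilon\in(0,\varepsilon_0]$. Indeed, $(1-\chi)/(E+\varepsilon)$ is bounded, and the negative eigenvalues of $A(p)$ are at most $-a$. The next band function above $E$, if there is one, is continuous and strictly positive by (E), so it has a positive minimum.

For compactly supported $f$ we have $\langle u_p,f_p\rangle=\int_{\mathbb R^d}\overline{b_p}f$. Thus, up to a uniformly bounded operator, $X(\varepsilon)$ has the kernel $(2\pi)^{-d}\sqrt{W(x)W(y)}\,K_\varepsilon(x,y)$, where
$$K_\varepsilon(x,y)=\int_{\mathbb T^*}\frac{\chi(p)Q_p(x,y)}{E(p)+\varepsilon}\,dp .$$

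**The second difference.** Fix $x,y$ and put $R=1+|x-y|$. By (3),
$$K_\varepsilon(x,y)=\int_B\frac{2h(t)\,dt}{|t|^2+2\varepsilon},$$
where
$$h(t)=\sum_i\int\chi_i(\phi_i(s,t))\,Q_{\phi_i(s,t)}(x,y)\,|\det D\phi_i(s,t)|\,ds .$$
By (4), $h(0)=\int_FQ_p(x,y)\,d\omega$. By (2), $|h|\le C$ and $|D^2h|\le CR^2$, with $C$ independent of $x,y$. Consequently
$$|h(t)+h(-t)-2h(0)|\le C\min(1,R^2|t|^2).$$
Put $I(\varepsilon)=\int_B2(|t|^2+2\varepsilon)^{-1}dt$. Because the denominator is even in $t$,
$$
\begin{aligned}
|K_\varepsilon(x,y)-I(\varepsilon)h(0)|
&=\left|\int_B\frac{h(t)+h(-t)-2h(0)}{|t|^2+2\varepsilon}\,dt\right|\\
&\le C\int_B\min(|t|^{-2},R^2)\,dt\\
&\le C\Big(R^{2-r}+\int_{1/R}^1\rho^{r-3}d\rho\Big)\le C\,w(x-y).
\end{aligned}
$$
By (W), this remainder multiplied by $\sqrt{W(x)W(y)}$ has uniformly bounded Hilbert–Schmidt norm. Hence
$$X(\varepsilon)=(2\pi)^{-d}I(\varepsilon)\,G+O(1).$$

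For $r\ge3$, $I$ is bounded. For $r=1$ and $r=2$ it equals
$$\frac4{\sqrt{2\varepsilon}}\arctan\frac1{\sqrt{2\varepsilon}}
\qquad\text{and}\qquad 2\pi\ln\Big(1+\frac1{2\varepsilon}\Big),$$
respectively. In both cases $I(\varepsilon)=(2\pi)^d/\Psi(\varepsilon)+O(1)$. ∎

## 4. Proof of Theorem 1

### The Birman–Schwinger principle

This subsection is standard (compare [S], [AZ]). It uses neither (E) nor the integral condition in (W).

By Rellich's theorem, $\sqrt W:H^2(\mathbb R^d)\to L^2(\mathbb R^d)$ is compact. So $X(\varepsilon)$ is compact and self-adjoint, and by Weyl's theorem the spectrum of $A-gW$ in the gap is discrete. Direct substitution shows that
$$\sqrt W:\ \ker(A-gW+\varepsilon)\longrightarrow\ker(X(\varepsilon)-1/g) \tag{5}$$
is a bijection, with inverse $f\mapsto g(A+\varepsilon)^{-1}\sqrt Wf$.

Define
$$\mu_k(\varepsilon)=\sup_{\dim L=k}\ \min_{f\in L,\ \|f\|=1}\langle f,X(\varepsilon)f\rangle .$$
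This is the $k$-th largest positive eigenvalue of $X(\varepsilon)$, or $0$ if there are fewer than $k$. It is continuous in $\varepsilon$. By (5), for $g>0$,
$$\dim\ker(A-gW+\varepsilon)=\#\{k:\mu_k(\varepsilon)=1/g\}. \tag{6}$$

If $0<\varepsilon'<\varepsilon<a$, then $(\lambda+\varepsilon')^{-1}>(\lambda+\varepsilon)^{-1}$ for all $\lambda\in\sigma(A)$. Hence $\langle f,X(\varepsilon')f\rangle\ge\langle f,X(\varepsilon)f\rangle$, with strict inequality unless $\sqrt Wf=0$. So $\mu_k$ is nonincreasing. It is strictly decreasing where it is positive: take $L$ to be the span of the first $k$ eigenvectors of $X(\varepsilon)$, on whose compact unit sphere $\sqrt Wf\neq0$.

In particular, for $\delta\in(0,a)$ and $g>0$,
$$g\|X(\delta)\|<1\quad\Longrightarrow\quad\sigma(A-gW)\cap(-a,-\delta]=\emptyset. \tag{7}$$

### Parts (a)–(c)

Let $M$ bound both $\|X(\varepsilon_0)\|$ and the remainder in Proposition 5, and let $0<g<1/M$. By (7), only $\varepsilon<\varepsilon_0$ need be considered. If $r\ge3$, then $\mu_k(\varepsilon)\le M<1/g$, and there are no eigenvalues.

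Let $r\le2$. By Lemma 4, $G$ has exactly $N$ positive eigenvalues, and $N=1$ if $d=1$. Put $\nu_k=0$ for $k>N$. Proposition 5 and the max–min formula give
$$\Big|\mu_k(\varepsilon)-\frac{\nu_k}{\Psi(\varepsilon)}\Big|\le M\qquad(k\ge1,\ 0<\varepsilon\le\varepsilon_0). \tag{8}$$

If $\nu_k=0$, then $\mu_k$ never reaches $1/g$. If $\nu_k>0$, then $\mu_k(\varepsilon)\to\infty$ as $\varepsilon\downarrow0$, while $\mu_k(\varepsilon_0)<1/g$. So $\mu_k(\varepsilon)=1/g$ has exactly one solution $\varepsilon_k(g)$. It is continuous in $g$, tends to $0$ with $g$, and is nonincreasing in $k$. Together with (6), this proves (a).

At $\varepsilon=\varepsilon_k(g)$, the bound (8) reads $|1/g-\nu_k/\Psi(\varepsilon_k(g))|\le M$, which is (1). Summing (1) over $k$ and using the trace from Lemma 4 gives (c).

### Part (d)

Put $\varepsilon=\varepsilon_l(g)$. By (8), $|\mu_k(\varepsilon)-1/g|\le2M$ for $k\in J$. For small $g$ we may therefore set $g_k=1/\mu_k(\varepsilon)$, and then $g_k=g+O(g^2)$ and $g_l=g$. By (6), $-\varepsilon$ is an eigenvalue of each $A-g_kW$.

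Let $T=\Psi(\varepsilon)X(\varepsilon)$. By Proposition 5 and (1),
$$\|T-G\|\le M\Psi(\varepsilon)=O(g).$$
Let $2c$ be the distance from $\nu$ to $\sigma(G)\setminus\{\nu\}$, a set that contains $0$. Take $g$ so small that $\|T-G\|<c$. By (8), the eigenvalues of $T$ in $(\nu-c,\nu+c)$ are exactly the numbers $\Psi(\varepsilon)\mu_k(\varepsilon)$ with $k\in J$. The spectral projection $P$ of $T$ for this interval thus has rank $\#J$, and
$$\operatorname{ran}P=\sum_{k\in J}\ker(X(\varepsilon)-1/g_k).$$

For $f\in\ker(G-\nu)$, the spectral theorem gives
$$c\,\|f-Pf\|\le\|(T-\nu)f\|=\|(T-G)f\| .$$
Hence $P$ is injective on $\ker(G-\nu)$, the vectors $Pf_k$ form a basis of $\operatorname{ran}P$, and $\|Pf_k-f_k\|=O(g)$.

Distinct eigenspaces of $X(\varepsilon)$ are orthogonal. So by (5), $\sqrt W$ maps $\sum_{k\in J}\ker(A-g_kW+\varepsilon)$ bijectively onto $\operatorname{ran}P$. Take $\psi_k$ to be the preimage of $Pf_k$. ∎

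## 5. Proof of Theorem 2

Write $W=W_+-W_-$ with $W_-\ge0$. If $g\|W\|_\infty<\operatorname{dist}(-\delta,\sigma(A))$, the bounded operators
$$Y_\theta=(A-gW_++\theta gW_-+\delta)^{-1}\qquad(0\le\theta\le1)$$
exist. They satisfy $\partial_\theta Y_\theta=-gY_\theta W_-Y_\theta\le0$, so $Y_1\le Y_0$.

The number $(\lambda+\delta)^{-1}$ exceeds $1/\delta$ exactly when $\lambda\in(-\delta,0)$. By the min–max principle for $Y_1$ and $Y_0$, the total spectral multiplicity of $A-gW$ in $(-\delta,0)$ is therefore at most that of $A-gW_+$. The latter is zero if $W_+=0$ almost everywhere. Otherwise it is at most $N$ for small $g$, by Theorem 1(a). ∎

## 6. Correspondence with Zelenko's statements

**Hypotheses.** The assumption on $V$ is that of [Z1]. Its condition (A) is (E) with $r=d$, and its condition (C) is (E) with $r<d$ and $F$ connected. The mass factor $m$ is taken positive at both edges.

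For $r\le2$, the decay conditions in [Z1] omit the summand $1$ in $w$. They are equivalent to ours because they force $W\in L^1$: the inner integral is finite for some $y$, and $W$ is bounded.

**Theorems 4.1 and 4.2 of [Z1].** The virtual eigenvalues there are $\rho_k^\pm(\gamma)=\lambda_\pm\mp\varepsilon_k(|\gamma|)$.

- Part (i) says that no eigenvalue is born at the opposite edge. This is (7).
- Part (ii) is Theorem 1(a)–(c). For finite $F$ we have $G=\sum_{p\in F}\sqrt{m(p)}\,\langle v_p,\cdot\rangle v_p$, as in [Z1]. Formula (1) then gives
$$\sqrt{\varepsilon_1}=g\Big(\sqrt{m/2}\,\|v_p\|^2+O(g)\Big)\quad(d=1),\qquad 
\frac1{\ln(1/\varepsilon_k)}=g\Big(\frac{\nu_k}{2\pi}+O(g)\Big)\quad(d=2).$$
- Part (iii) is Theorem 1(d). For $d=1$, take $J=\{1\}$ and $f_1=v_p/\|v_p\|$.
- Parts (iv) and (vi) are Theorem 1(a) with $r\ge3$, applied at one or both edges.
- Part (v) is the case $\kappa=-1$. If $\lambda_-=-\infty$ and $\gamma>0$, there is no spectrum in the gap, since $H_0+\gamma W\ge H_0$.

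**Theorems 4.3 and 4.4 of [Z1].** Apply Theorem 2 to $W$ or $-W$ at each edge. Taking $\delta>a/2$ at both edges covers the whole gap and gives the threshold statements.

Decay is required of the negative part of $\gamma W$ at $\lambda_+$, and of its positive part at $\lambda_-$. This is the pairing stated in [Z1] for $\gamma<0$. For $\gamma>0$, the substitution rule printed there exchanges both the edges and $W_\pm$. We read this as a misprint, since only one exchange should be made.

## Appendix. Unique continuation

The following fact is classical. We include a proof to show that no deep result lies behind Lemma 4. The density-point idea is that of de Figueiredo and Gossez [FG]. The second step is the standard Carleman argument with power weights; compare [JK].

**Lemma A.** *Let $q$ be as in Section 1 and $U\in L^q(\mathbb T)$. If $u\in H^{2,q}_{\rm loc}(\mathbb R^d)$ solves $\Delta u=Uu$ and vanishes on a set of positive measure, then $u=0$.*

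*Proof.* Since $q>d$, we have $u\in C^1$. If $d=1$, then $u=u'=0$ at an accumulation point of the zeros, and uniqueness for the initial value problem applies. Let $d\ge2$, and translate so that $0$ is a density point of the zero set. Write $B_\rho$ for the ball of radius $\rho$ about $0$.

**Vanishing to infinite order.** The interior $H^{2,q}$ estimate [GT, Theorem 9.11] and the embedding in $C^1$, applied to $u(\rho\,\cdot)$, give
$$\rho\sup_{B_\rho}|\nabla u|\le C\big(1+\rho^{2-d/q}\|U\|_{L^q(B_{2\rho})}\big)\sup_{B_{2\rho}}|u| .$$
By density, as $\rho\to0$, every point of $B_\rho$ lies within $o(\rho)$ of a zero in $B_\rho$. Hence $\sup_{B_\rho}|u|\le o(1)\sup_{B_{2\rho}}|u|$. Iterating gives $u(x)=O(|x|^n)$ for every $n$.

**Carleman estimate.** Write $x=e^t\theta$, and take norms on the cylinder $\mathbb R\times S^{d-1}$, whose measure is $dt\,d\theta=|x|^{-d}dx$. For $\rho\le1$, let $\eta\in C_c^\infty(B_{2\rho})$ equal $1$ on $B_\rho$. For $\tau\in\{\frac32,\frac52,\dots\}$, put $z=|x|^{-\tau}\eta u$. By the first step, $z$ lies in every Lebesgue space on the cylinder. With
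$$L_\tau=(\partial_t+\tau)^2+(d-2)(\partial_t+\tau)+\Delta_\theta$$
we have
$$L_\tau z=|x|^{2-\tau}\Delta(\eta u)=|x|^2Uz+|x|^{2-\tau}f,$$
where $f=2\nabla\eta\cdot\nabla u+u\Delta\eta$ is bounded and supported in $\rho\le|x|\le2\rho$.

Define $s$ by $1/s=1/2-1/q$. Hölder's inequality gives
$$\|L_\tau z\|_2\le C\rho^{2-d/q}\|z\|_s+C'\rho^{-\tau}.$$
Here $C$ depends only on $d$, $q$ and $\|U\|_{L^q(\mathbb T)}$, and $C'$ is independent of $\tau$.

After Fourier transformation in $t$, the operator $L_\tau$ acts on spherical harmonics of degree $k$ as multiplication by
$$(i\xi+\tau-k)(i\xi+\tau+k+d-2).$$
Since $|\tau-k|\ge\frac12$, this has modulus at least $\frac12\big(1+\xi^2+k(k+d-2)\big)^{1/2}$. Thus $\|z\|_{H^1}\le2\|L_\tau z\|_2$. Also $\|z\|_s\le C\|z\|_{H^1}$ by Sobolev's inequality, because $q>d$.

Fix $\rho$ small enough to absorb the term $C\rho^{2-d/q}\|z\|_s$. Then $\|(\rho/|x|)^\tau\eta u\|_s$ stays bounded as $\tau\to\infty$, so $u=0$ on $B_\rho$. The radius does not depend on the centre, and every point of $B_\rho$ is again a density point of the zero set. Repeating the argument gives $u=0$ on $\mathbb R^d$. ∎

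## References

[AZ] J. Arazy, L. Zelenko, *Finite-dimensional perturbations of self-adjoint operators*, Integral Equations Operator Theory 34 (1999).

[B] D. I. Borisov, *On the spectrum of a two-dimensional periodic operator with a small localized perturbation*, Izv. Math. 75 (2011), 471–505.

[BG] D. I. Borisov, R. R. Gadyl'shin, *On the spectrum of a periodic operator with a small localized perturbation*, Izv. Math. 72 (2008), 659–688.

[BH] A. Banyaga, D. Hurtubise, *A proof of the Morse–Bott lemma*, Expo. Math. 22 (2004), 365–373.

[CM] J.-C. Cuenin, K. Merz, *Weak coupling limit for Schrödinger-type operators with degenerate kinetic energy for a large class of potentials*, arXiv:2006.07110.

[DVW] V. Duchêne, I. Vukićević, M. I. Weinstein, *Homogenized description of defect modes in periodic structures with localized defects*, arXiv:1301.0837.

[FG] D. G. de Figueiredo, J.-P. Gossez, *Strict monotonicity of eigenvalues and unique continuation*, Comm. Partial Differential Equations 17 (1992), 339–346.

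[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[HS] C. Hainzl, R. Seiringer, *Asymptotic behavior of eigenvalues of Schrödinger type operators with degenerate kinetic energy*, arXiv:0808.3737.

[JK] D. Jerison, C. E. Kenig, *Unique continuation and absence of positive eigenvalues for Schrödinger operators*, Ann. of Math. 121 (1985), 463–494.

[RS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV: Analysis of Operators*, Academic Press, 1978.

[S] B. Simon, *The bound state of weakly coupled Schrödinger operators in one and two dimensions*, Ann. Physics 97 (1976), 279–288.

[TY] Z. Tao, M. Yang, *Band edges of periodic Schrödinger operators are generically isolated and nondegenerate*, arXiv:2608.30189.

[Z1] L. Zelenko, *Virtual bound levels in a gap of the essential spectrum of the Schrödinger operator with a weakly perturbed periodic potential*, arXiv:1505.07381.

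[Z2] L. Zelenko, *Virtual bound levels in a gap of the essential spectrum of the weakly perturbed periodic Schrödinger operator*, Integral Equations Operator Theory 85 (2016).
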